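\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\co}{\chi^{\mathrm{orb}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[The Euler characteristic of $\Mb_{g,n}$ in lowest terms]
{The generating function for the Euler characteristic of $\Mb_{g,n}$ in lowest terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bini, Gaiffi and Polito wrote the generating function for $\chi(\Mb_{2,n})$ as a
fraction in two series $D$ and $E$, with denominator $1440(1+D)^2(1-E)^3$. We determine
the exact denominator and the Newton polygon of the corresponding fraction in every genus
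$g\ge2$. We also compute the $2$-adic valuation of the orbifold Euler characteristic of
$\Mb_{g,n}$ for all $g$ and $n$, which shows that it never vanishes, and we prove
congruences of Kummer type for the ordinary Euler characteristics.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\Mb_{g,n}$ of stable complex curves, $2g-2+n>0$, is stratified by
stable graphs. Each vertex $v$ of such a graph has a genus $g_v$ and a valence $n_v$,
with $2g_v-2+n_v>0$, and the marked points correspond to $n$ labelled leaves. We write
$\chi$ for the Euler characteristic of a coarse moduli space. The orbifold Euler
characteristic $\co$ of a stack is obtained by counting with weight $1/k$ the locus where
the automorphism group has order $k$.

The trees of rational curves which hang from a stable curve are counted by the series
$D(t)$ defined by
\[
D=t+\sum_{m\ge2}\chi(\M_{0,m+1})\frac{D^m}{m!}.
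\]
Put $E=\log(1+D)$ and
\[
K_g(t)=\sum_{n\ge0}\chi(\Mb_{g,n})\frac{t^n}{n!}\qquad(g\ge2).
\]
The main theorem of Bini, Gaiffi and Polito \cite{BGP} expresses $K_2$ as an integer
polynomial, of degree $8$ in $D$ and $3$ in $E$, divided by $1440(1+D)^2(1-E)^3$. Our aim
is to find what replaces all of these numbers in genus $g$.

Let $\nu_p$ be the $p$-adic valuation, and set
\[
N_g=2^{\,2g+\nu_2(g!)}\prod_{p\text{ odd prime}}p^{\,m_p+\nu_p(m_p!)},\qquad
m_p=\Bigl\lfloor\frac{2g}{p-1}\Bigr\rfloor .
\]
Thus $N_2=1440$, and $2^gN_g$ is Minkowski's bound for the orders of the finite subgroups
of $GL_{2g}(\Q)$. Our results are the following.

\begin{theorem}\label{main}
For every $g\ge2$ we have a finite expansion
\[
K_g=\frac1{N_g}\sum_{i,j}a_{ij}\,\frac{(1+D)^i}{(1-E)^j}
\]
with these properties.
\begin{enumerate}
\item[i)] The $a_{ij}$ are integers, and their greatest common divisor is $1$.
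\item[ii)] The convex hull of $\{(i,j):a_{ij}\ne0\}$ is the trapezoid with vertices
\[
(2-2g,\,0),\quad(2-2g,\,3g-3),\quad(2g+2,\,2g-3),\quad(2g+2,\,0).
\]
\item[iii)] The part of $K_g$ with $i=2-2g$ is $\sum_n\co(\Mb_{g,n})\,t^n/n!$.
\end{enumerate}
In particular
\[
K_g=\frac{P_g(D,E)}{N_g\,(1+D)^{2g-2}(1-E)^{3g-3}},
\]
where $P_g$ has degree exactly $4g$ in $D$ and $3g-3$ in $E$, and the fraction is in
lowest terms in $\Z[D,E]$.
\end{theorem}

\begin{theorem}\label{two}
Let $2g-2+n>0$ and $(g,n)\ne(2,0)$. Then, in the $2$-adic integers,
\[
12^g\,g!\;\co(\Mb_{g,n})\equiv
\begin{cases}
2&\text{if $n$ is even},\\
1&\text{if $n$ and $g$ are odd},\\
(-1)^{(n+1)/2}&\text{if $n$ is odd and $g$ is even}
\end{cases}
\pmod 4 .
\]
Since $\co(\Mb_{2,0})=119/1440$, the number $\co(\Mb_{g,n})$ is never zero.
\end{theorem}

\begin{theorem}\label{kummer}
Let $g\ge2$, let $p$ be an odd prime and let $k\ge1$. For all $n\ge p^k$,
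\[
N_g\Bigl(\chi(\Mb_{g,\,n+p^k(p-1)})+\chi(\Mb_{g,n})\Bigr)\equiv0\pmod{p^k}.
\]
The factor $N_g$ may be omitted when $p>2g+1$.
\end{theorem}

Formulas for $\chi(\Mb_{g,n})$ and $\co(\Mb_{g,n})$ in every genus, by means of formal
Gaussian integrals, are due to Bini and Harer \cite{BH}. They also correct the
computation of \cite{BGP}, in a way which does not affect the shape described above.
Diaconu \cite{Di} treats the $S_n$-equivariant case. The work closest to
Theorem~\ref{main} is that of Cotti \cite{C}. He computes $K_3$, shows that $K_g$ is a
polynomial of degree $3g-3$ in $(1-E)^{-1}$ whose coefficients are exponential polynomials
in $E$, and identifies the leading coefficient. So the existence of a finite expression and
the vertex $(2-2g,3g-3)$ are known, and Proposition~\ref{inertia} below is a form of his
fixed point method. The main new point is the exact denominator. We also obtain the rest of
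the polygon, and a closed formula for the part with $i=2g+2$ (Proposition~\ref{top}).

Recursions for $\co(\Mb_{g,n})$ are given in \cite{DN} and \cite{WZ}. A stratum of
dimension $d$ contributes to this number with sign $(-1)^d$, and asymptotic formulas in
fixed genus prove non-vanishing only when $n$ is large in terms of $g$. The link between
denominators of Euler characteristics and finite $p$-groups goes back to Brown \cite{Br}.
The idea of using it to prove non-vanishing is that of Smillie and Vogtmann \cite{SV}, who
applied it to outer automorphism groups of free groups. Denominators of intersection
numbers were compared with automorphisms of stable curves in \cite{LX}, and a different
arithmetic argument for non-vanishing, in weight $11$, appears in \cite{PW}. We stress that
Theorem~\ref{two} concerns $\co$. We do not prove that the integer $\chi(\Mb_{g,n})$ is
always non-zero.

\section{Automorphisms of stable curves}\label{aut}

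We shall use three classical facts.

\begin{enumerate}
\item[(A)] (Minkowski, see \cite{Se}.) If $G\subset GL_d(\Q)$ is finite and
$m=\lfloor d/(p-1)\rfloor$, then $\nu_p(|G|)\le m+\nu_p(m!)$.
\item[(B)] The automorphism group of a stable pointed curve $C$ acts faithfully on
$H^1(C,\Q)$. Without marked points this follows from the faithfulness of the action on
$\operatorname{Pic}^0C$ \cite[Theorem 1.13]{DM}. The general case reduces to this one by
attaching a curve of genus $2$ at each marked point.
\item[(C)] The automorphism group of a connected graph with all valences at least $3$ acts
faithfully on its first homology.
\end{enumerate}

If $C$ has normalization $\widetilde C$ and dual graph $\Gamma$, then
$H^1(C,\Q)\cong H^1(\widetilde C,\Q)\oplus H^1(\Gamma,\Q)$ as representations of $\Aut C$.
We write $\ell$ for the first Betti number of $\Gamma$. A \emph{branch} is a point of
$\widetilde C$ lying over a node.

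\subsection{Orders of the groups}

\begin{lemma}\label{sympl}
Let $G\subset GL_h(\mathbb C)$ be a finite group with character $\psi$. If
$\psi+\overline\psi$ takes rational values, then $\nu_2(|G|)\le2h+\nu_2(h!)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is a $2$-group. It is then monomial, so it has a diagonal subgroup
$A$ whose index divides $h!$. Let $\psi_1,\dots,\psi_h$ be the diagonal characters of $A$,
and divide them into classes under Galois conjugation. Since the set of the
$\psi_i^{\pm1}$ is Galois stable, a class of characters of order $2^e$ contains at least
$\max(1,2^{e-2})$ of the $\psi_i$. Conjugate characters have the same kernel, so $|A|$ is
at most the product of the numbers $2^e$ over the classes. As
$2^e\le4^{\max(1,2^{e-2})}$, we get $|A|\le4^h$.
\end{proof}

\begin{lemma}\label{order}
If $C$ is a stable curve of genus $g\ge2$, then $2^\ell\,|\Aut C|$ divides $N_g$.
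\end{lemma}

\begin{proof}
At odd primes this follows from (A) and (B), because $\dim H^1(C,\Q)\le2g$. Put
$h=g-\ell$. Apply Lemma~\ref{sympl} to the action on the holomorphic forms of
$\widetilde C$, and (A) to the action on $H^1(\Gamma,\Q)$. This gives
\[
\nu_2(|\Aut C|)\le2h+\nu_2(h!)+\ell+\nu_2(\ell!)\le2g+\nu_2(g!)-\ell.\qedhere
\]
\end{proof}

Call a pair $(C,\varphi)$ \emph{exceptional} if $C$ is the curve of genus $3$ obtained by
gluing two copies of a stable $4$-pointed rational curve along corresponding marked points,
and $\varphi$ is the involution which exchanges corresponding points of the two copies.

\begin{lemma}\label{flip}
Let $C$ be a stable curve of genus $g\ge2$. Suppose that $\varphi\in\Aut C$ exchanges the
two branches at exactly $\gamma$ nodes, and let $Z$ be its centralizer. Then $2^\gamma|Z|$
divides $N_g$, unless $(C,\varphi)$ is exceptional.
\end{lemma}

\begin{proof}
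By Lemma~\ref{order} we may assume $\gamma>\ell$, and only the prime $2$ matters. Deleting
the $\gamma$ edges from $\Gamma$ leaves at least $\gamma-\ell+1\ge2$ connected components.
A deleted edge joins a component to its image under $\varphi$, and $\varphi$ exchanges the
two. Since $\Gamma$ is connected, there are exactly two components. Hence $\gamma=\ell+1$
and both components are trees.

So $C$ consists of two stable $\gamma$-pointed curves of compact type and genus $h/2$, where
$h=g-\ell$, and $\varphi$ exchanges them. The subgroup of $Z$ preserving each half has index
$2$, and its elements are determined by their restriction to one half. By (B), this
restriction is determined by its action on the holomorphic forms and on the $\gamma$ points.
Lemma~\ref{sympl} now gives
\[
\nu_2(2^\gamma|Z|)\le\gamma+1+h+\nu_2\bigl((h/2)!\,\gamma!\bigr)
=g+2+\nu_2\bigl((h/2)!\,(\ell+1)!\bigr).
\]
If $h>0$, then $h/2+\ell+1\le g$, and this is at most $2g+\nu_2(g!)$. If $h=0$, it equals
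$g+2+\nu_2(g+1)+\nu_2(g!)$, which is at most $2g+\nu_2(g!)$ unless $g=3$. In that last case
$\varphi^2$ is an automorphism of each $4$-pointed rational half. It is therefore trivial,
and the pair is exceptional.
\end{proof}

\subsection{Automorphisms which fix no branch}

Let $\mathcal T_{h,m}$ be the stack of pairs $(C,\varphi)$, where $C$ is a stable
$m$-pointed curve of genus $h$ and $\varphi\ne\mathrm{id}$ is an automorphism of the pointed
curve which fixes no branch. It is empty for $h=0$. For $h\ge1$, let
$U_h\subset\Mb_{0,2h+2}$ be the set of curves in which every component carries an even
number of marked points, and put $\epsilon_h=\chi(U_h)$.

\begin{lemma}\label{pieces}
The stack $\mathcal T_{h,m}$ is empty for $m>2h+2$, and
$\co(\mathcal T_{h,2h+2})=\epsilon_h/2$ for $h\ge1$.
\end{lemma}

\begin{proof}
Let $(C,\varphi)\in\mathcal T_{h,m}$. No component is fixed pointwise, for it would contain
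no branch and would be the whole curve. The fixed points of $\varphi$ on $\Gamma$ are
isolated, so by the Lefschetz formula there are at most $1+\ell$ of them. For the same
reason, an invariant component of $\widetilde C$ of genus $g_v$ has at most $2g_v+2$ fixed
points. Hence
\[
m\le2(h-\ell)+2(1+\ell)=2h+2 .
\]

Suppose that equality holds. Then $\varphi$ acts as $-1$ on $H^1(\widetilde C)$ and on
$H^1(\Gamma)$, it fixes no node, and all its fixed points are marked. By (B) it is an
involution. The quotient is a stable $(2h+2)$-pointed rational curve, and $C$ is a double
cover of it, branched at the marked points and \'etale elsewhere. Such a cover exists
exactly when the quotient lies in $U_h$. It is then unique, and its automorphism group has
order $2$.
\end{proof}

\section{Generating functions and trees}\label{series}

From now on $u=1+D$, $\kappa=(1-E)^{-1}$ and $\partial=d/dt$. Since
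$\chi(\M_{0,m})=(-1)^{m-3}(m-3)!$, the equation defining $D$ gives
\begin{equation}\label{basic}
t+2=u\,(2-E),\qquad\partial u=\kappa,\qquad\partial\kappa=\kappa^3/u .
\end{equation}
The series $u=e^E$ and $\kappa$ are algebraically independent, and $\partial$ preserves the
ring $R=\Z[u^{\pm1},\kappa]$.

\subsection{Trees with special vertices}

Let $W(y)$ be a power series in $y-1$. Consider the trees with $n$ labelled leaves and $k$
labelled \emph{special} vertices, in which the other vertices have valence at least $3$. A
vertex of valence $m$ has weight $W^{(m)}(1)$ if it is special, and $\chi(\M_{0,m})$
otherwise. Let $T_k(t)$ be the sum over all these trees, for all $n$, of the product of the
weights times $t^n/n!$. In particular $\partial^2T_0=\kappa-1$.

\begin{lemma}\label{trees}
We have $T_1=W(u)$, and $T_k=\partial^{k-2}\bigl(W'(u)^k\kappa\bigr)$ for $k\ge2$.
\end{lemma}

\begin{proof}
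Put $T=\sum_kT_ks^k/k!$ and $y=1+t+\partial_tT$. Decomposing a tree at the vertex which
carries a chosen leaf, we get
\begin{equation}\label{y}
y=1+t+(y\log y-y+1)+sW'(y),
\end{equation}
that is, $y=u(t+sW'(y))$. Decomposing it at a chosen special vertex, we get
$\partial_sT=W(y)$. Lagrange's inversion formula gives
\[
W(y)=W(u)+\sum_{j\ge1}\frac{s^j}{j!}\,\partial^{j-1}\bigl(W'(u)^{j+1}\kappa\bigr).\qedhere
\]
\end{proof}

\subsection{Reduction modulo an odd prime}

We need a second derivation $X$ of $R$, defined by
\[
Xu=u\kappa,\qquad X\kappa=\kappa^2+\kappa^3 .
\]
One checks on $u$ and $\kappa$ that $X$ commutes with $\partial$. Moreover
$X(u^j\kappa)=u^j\kappa^2(j+1+\kappa)=\partial(u^{j+1}\kappa)$. By induction,
\begin{equation}\label{XN}
X^N(u^j\kappa)=\partial^N(u^{j+N}\kappa)\qquad(N\ge0,\ j\in\Z).
\end{equation}

\begin{lemma}\label{modp}
Let $p$ be an odd prime.
\begin{enumerate}
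\item[i)] On $R/pR$ we have $X^p=-\kappa^pX$ and $\partial^p=-(\kappa/u)^pX$.
\item[ii)] For each $j$, the elements $X^N(u^j\kappa)$, $N\ge0$, of $R/pR$ are linearly
independent over $\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We work in the field $\F_p(u,\kappa)$, where $X^p$ and $\partial^p$ are derivations. Put
$z=1+1/\kappa$. Then $X(uz)=0$ and $Xz=-1-\kappa=-\kappa z$. Jacobson's identity \cite{J}
says that $(X+f)^p=X^p+f^p+X^{p-1}(f)$ for every element $f$. Taking $f=Xz/z$ and applying
both sides to $1$, we obtain
\[
\frac{X^pz}{z}=-\kappa^p+X^{p-1}(-\kappa)=-\kappa^p+X^pz .
\]
Hence $X^pz=\kappa^p(1+\kappa)=-\kappa^pXz$. Since $z$ and $uz$ generate the field, the
first formula follows. By \eqref{XN}, the derivations $X^p$ and $u^p\partial^p$ agree on
$\kappa$ and on $u\kappa$. So they are equal, which gives the second formula.

ii) Suppose that $F(X)(u^j\kappa)=0$ for a non-zero polynomial $F$ over $\F_p$. The operator
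$X$ is linear over $\F_p(\kappa^p)$, and the non-zero element $X(u^j\kappa)$ is killed both
by $F(X)$ and by $X^{p-1}+\kappa^p$. These two polynomials in $X$ are coprime, because the
roots of the second are transcendental over $\F_p$. This is a contradiction.
\end{proof}

\subsection{Reduction modulo $4$}

A \emph{Hurwitz series} is a series $f=\sum f_jt^j/j!$ with all $f_j\in\Z$, and similarly
in two variables. Congruences between such series refer to the integers $f_j$. If $f$ has no
constant term, then $f^k/k!$ is a Hurwitz series for every $k$. In particular, if $f(0)=1$,
then $f^2\equiv1\pmod2$ and $f^4\equiv1\pmod4$. The series $E$ and all elements of $R$ are
Hurwitz series.

\begin{lemma}\label{mod4}
The following congruences hold modulo $4$.
\begin{enumerate}
\item[i)] $u^{-2}\kappa\equiv2-\kappa$ and $u^{-3}\kappa\equiv E'''$.
\item[ii)] $u_j\equiv(-1)^{j/2-1}$ for even $j\ge2$, and $u_j\equiv2$ for odd $j\ge3$.
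\item[iii)] $E_j\equiv1$ for odd $j$, $E_2=0$, and $E_j\equiv2$ for even $j\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u^{-2}\equiv u^2=e^{2E}\equiv1+2E$, $\kappa^3\equiv1-E$ and $2E^2\equiv0$.
Therefore $u^{-2}\kappa\equiv(1+2E)\kappa=3\kappa-2$ and $\kappa^3u^{-2}\equiv1+E$. From
\eqref{basic} and $E'=\kappa/u$ we get
\[
u''=\kappa^3/u\equiv u(1+E)=3u-t-2,\qquad E''=E\kappa^3u^{-2}\equiv E+E^2 .
\]
The first congruence, with $u_0=u_1=1$, gives ii). The second gives
$E'''\equiv(1+2E)E'\equiv u^{-3}\kappa$, which completes i). Finally
$(1+2E)E'=3E'-2/u\equiv2u-E'$. So $E_{j+3}\equiv2u_j-E_{j+1}$, and iii) follows from
$E_1=1$ and $E_2=0$.
\end{proof}

\begin{lemma}\label{eps}
Let $D_-$ be the odd part of $D$. Then $x-\sum_{h\ge1}\epsilon_hx^{2h+1}/(2h+1)!$ is the
compositional inverse of $D_-$. Moreover $\epsilon_h\equiv2\pmod4$ for all $h$, and
$\epsilon_h\equiv-1\pmod p$ if $p=2h+1$ is prime.
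\end{lemma}

\begin{proof}
Take a stable rational curve with an even number of marked points, one of them
distinguished. Cut it at the nodes which have an odd number of marked points on each side.
The part containing the distinguished point lies in some $U_h$. Each of its other $2h+1$
points is a marked point or carries a tree with an odd number of marked points. Hence
\begin{equation}\label{Dminus}
D_-=t+\sum_{h\ge1}\epsilon_h\frac{D_-^{2h+1}}{(2h+1)!},
\end{equation}
which is the first claim.

By Lemma~\ref{mod4}, $D_-=t+2S$, where $S_j$ is odd for all odd $j\ge3$. So
$\sum\epsilon_hx^{2h+1}/(2h+1)!=2S(D_-^{-1}(x))$. This shows first that
$D_-^{-1}(x)\equiv x\pmod2$, and then that $\epsilon_h\equiv2S_{2h+1}\equiv2\pmod4$.

For the last claim, compare the coefficients of $t^p/p!$ in \eqref{Dminus}. The terms of the
sum with $2h+1<p$ contribute multiples of $p$. Hence $\epsilon_{(p-1)/2}\equiv u_p$, and
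$u_p\equiv-1\pmod p$ by Lemma~\ref{modp}~i).
\end{proof}

\section{The orbifold Euler characteristic of $\Mb_{g,n}$}\label{orb}

In this section we prove Theorem~\ref{two}. The stratification gives
\begin{equation}\label{orbsum}
\co(\Mb_{g,n})=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_v\co(\M_{g_v,n_v}),
\end{equation}
where $\Gamma$ runs over the stable graphs of genus $g$ with $n$ leaves. By Harer and Zagier
\cite{HZ}, $\co(\M_{h,1})=-B_{2h}/2h$ for $h\ge1$, and in the stable range
\begin{equation}\label{HZ}
\co(\M_{h,m+1})=(2-2h-m)\,\co(\M_{h,m}).
\end{equation}
Assume $(g,n)\ne(2,0)$ and multiply \eqref{orbsum} by $12^gg!$.

\subsection{Graphs which do not contribute}

Let $\Gamma$ have first Betti number $\ell$, and $k_h$ vertices of genus $h$ for each
$h\ge1$. The automorphisms of $\Gamma$ which fix all vertices of positive genus act
faithfully on $H_1(\Gamma)$. To see this, attach a loop at each of these vertices and at the
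free end of each leaf, and apply (C). So by (A),
\[
\nu_2(|\Aut\Gamma|)\le\ell+\nu_2(\ell!)+\sum_h\nu_2(k_h!).
\]
Since $\ell!\prod_hk_h!\,(h!)^{k_h}$ divides $g!$, the contribution of $\Gamma$ has
valuation at least
\[
\ell+\sum_v\nu_2\bigl(12^{g_v}g_v!\,\co(\M_{g_v,n_v})\bigr).
\]
A vertex of genus $0$ or $1$ adds at least $0$ to this sum. Recall that
$\nu_2(B_{2h})=-1$. A vertex of genus $h\ge2$ and positive valence therefore adds at least
$2h-2\ge2$. A vertex of valence $0$ has genus $h=g\ge3$ and adds at least $2h-3\ge3$.

Thus all contributions are $2$-adic integers. Modulo $4$, only the graphs with $\ell\le1$
and with all vertices of genus $0$ or $1$ remain.

\subsection{Trees}

Take $W(y)=-\log y$ in Lemma~\ref{trees}, so that $W^{(m)}(1)=12\,\co(\M_{1,m})$. The factor
$g!$ labels the vertices of genus $1$. Hence the remaining trees contribute
\[
\tau_{g,n}=(\partial^nT_g)(0)=(-1)^g\,\partial^{\,g+n-2}(u^{-g}\kappa)\big|_{t=0}.
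\]
Modulo $4$, the series $u^{-g}\kappa$ is $\kappa$, $E'$, $2-\kappa$ or $E'''$ according as
$g\equiv0,1,2$ or $3$. For even $g$, Lemma~\ref{mod4} gives
\[
\tau_{g,n}\equiv(-1)^{g/2}u_{g+n-1}\equiv
\begin{cases}2&\text{$n$ even},\\(-1)^{(n+1)/2}&\text{$n$ odd}.\end{cases}
\]
For odd $g$, the number $\tau_{g,n}$ is congruent to $-E_{g+n-1}$ or $-E_{g+n+1}$. So
$\tau_{g,n}\equiv-1$ for odd $n$ and $\tau_{g,n}\equiv2$ for even $n$, except that
$\tau_{1,2}=0$.

\subsection{Graphs with one cycle}

Let $y$ be the series \eqref{y} for the same $W$. It is a Hurwitz series in $s$ and $t$, and
\[
y_t=\frac1{1-\log y-s/y^2},\qquad y_s=-y_t/y .
\]
A vertex of the cycle, with the trees hanging from it, is counted by $\log y+s/y^2$. The
graphs with one cycle are therefore counted by
\[
\sum_{j\ge1}\frac{(\log y+s/y^2)^j}{2j}=\frac12\log y_t
=:\frac12\sum_{h,n}\lambda_{h,n}\frac{s^ht^n}{h!\,n!}.
\]
A graph of this kind and of genus $g$ has $g-1$ vertices of genus $1$. So these graphs
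contribute $6g\,\lambda_{g-1,n}$, which is $0$ modulo $4$ when $g$ is even.

Let $g$ be odd. Modulo $2$ we have $y^2\equiv y_t^2\equiv1$, and hence
\begin{align*}
\partial_t\log y_t&=y_t^2\,(y^{-1}-2sy^{-3})\equiv y=1+t+\partial_tT,\\
\partial_s\log y_t&=y_t\,y^{-2}-y_t^2\,(y^{-2}-2sy^{-4})\equiv y_t-1=\partial_t^2T .
\end{align*}
The first line gives $\lambda_{0,1}\equiv\lambda_{0,2}\equiv1$, and
$\lambda_{g-1,n}\equiv\tau_{g-1,n}\equiv n$ in all other cases with $n\ge1$. The second
gives $\lambda_{g-1,0}\equiv\tau_{g-2,2}\equiv0$ for $g\ge3$. So the contribution is $2$
modulo $4$ if $n$ is odd or $(g,n)=(1,2)$, and $0$ otherwise. Adding $\tau_{g,n}$, we obtain
the congruence in Theorem~\ref{two}. The value for $(g,n)=(2,0)$ is read off from
\eqref{genus2} below. \qed

\section{The generating function for genus $g$}\label{Kg}

Fix $g\ge2$. We give two expressions for $K_g$. The first bounds its denominator, and the
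second will give its extreme coefficients.

For an automorphism $\varphi$ of a stable curve $C$ of genus $g$, let $\alpha$ be the Euler
characteristic of the fixed locus of $\varphi$ in the smooth part of $C$. Let $\beta$ be the
number of nodes whose branches are fixed, and $\gamma$ the number of nodes whose branches are
exchanged. Denote by $I_{\alpha,\beta,\gamma}$ the stack of pairs $(C,\varphi)$ with these
invariants.

\begin{proposition}\label{inertia}
We have
\[
K_g=\sum_{\alpha,\beta,\gamma}\co(I_{\alpha,\beta,\gamma})\;
u^\alpha\kappa^\beta\Bigl(\frac{1+u^2}2\Bigr)^{\gamma},
\]
and $N_gK_g\in R$.
\end{proposition}

\begin{proof}
Let $F_n$ be the fibre over $C$ of the representable morphism $\Mb_{g,n}\to\Mb_{g,0}$. The
fibre of the map of coarse spaces is $F_n/\Aut C$. Its Euler characteristic is the average
over $\varphi\in\Aut C$ of $\chi(F_n^\varphi)$. For the formula it is therefore enough to
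show that
\[
\sum_n\chi(F_n^\varphi)\frac{t^n}{n!}=u^\alpha\kappa^\beta\Bigl(\frac{1+u^2}2\Bigr)^\gamma .
\]

A point of $F_n$ is built in three steps. We insert a chain of rational curves, possibly
empty, at each node of $C$. We choose distinct smooth points, at least one on each new
component. At each chosen point we put a marked point or a rational tree, which is counted by
$D$. The result is fixed by $\varphi$ if and only if $\varphi$ lifts to an automorphism which
fixes all chosen points.

The points chosen on $C$ must lie in the fixed locus, and they give the factor
$(1+D)^\alpha$. No chain can be inserted at a node which is moved. At a node with fixed
branches every chain is allowed. Each of its components contributes
$\sum_{k\ge1}\chi(\M_{0,k+2})D^k/k!=E$, so the node contributes $\kappa$. At a node with
exchanged branches the lift reverses the chain, which can then have at most one component.
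On that component the lift is an involution, and we choose one or both of its fixed points.
Such a node contributes $1+D+D^2/2=(1+u^2)/2$. This proves the formula.

Away from the exceptional pairs, $\co(I_{\alpha,\beta,\gamma})$ is an integer combination of
the numbers $1/|Z|$, with $Z$ the centralizer of $\varphi$. By Lemma~\ref{flip}, these pairs
contribute an element of $R$ to $N_gK_g$. The exceptional pairs all have
$(\alpha,\beta,\gamma)=(0,0,4)$, and they form the stack $[\Mb_{0,4}/(S_4\times S_2)]$. They
contribute $(1+u^2)^4/384$ to $K_3$, and $384$ divides $N_3=362880$.
\end{proof}

For $2h-2+m>0$, put
\[
V_{h,m}=\co(\M_{h,m})\,u^{2-2h-m}+Q_{h,m},\qquad
Q_{h,m}=\sum_{k\ge0}\co(\mathcal T_{h,m+k})\frac{D^k}{k!}.
\]
By Lemma~\ref{pieces}, $Q_{h,m}$ is a polynomial in $u$ of degree at most $2h+2-m$, and
$Q_{0,m}=0$. As in \cite{BGP}, we call a stable graph of genus $g$ without leaves a
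\emph{graph-type}.

\begin{proposition}\label{types}
If $e(\Gamma)$ is the number of edges of $\Gamma$, then
\[
K_g=\sum_{\Gamma\text{ graph-type}}\frac{\kappa^{e(\Gamma)}}{|\Aut\Gamma|}\prod_vV_{g_v,n_v}.
\]
The same sum without the polynomials $Q_{h,m}$ is $\sum_n\co(\Mb_{g,n})\,t^n/n!$.
\end{proposition}

\begin{proof}
The number $\chi(\Mb_{g,n})$ is the orbifold Euler characteristic of the stack of pairs
$(C,\varphi)$ with $C\in\Mb_{g,n}$ and $\varphi\in\Aut C$. Cut $C$ at all nodes whose
branches are fixed. Each resulting connected curve is invariant. Either it is smooth and
fixed pointwise, or it belongs to some $\mathcal T_{h,m}$. These curves are the vertices of a
stable graph $\Gamma$, and the pairs with a given $\Gamma$ form the stack
\[
\Bigl[\prod_v\bigl(\M_{g_v,n_v}\sqcup\mathcal T_{g_v,n_v}\bigr)\Big/\Aut\Gamma\Bigr].
\]
So $\chi(\Mb_{g,n})$ is given by \eqref{orbsum} with $\co(\M_{h,m})+\co(\mathcal T_{h,m})$ in
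place of $\co(\M_{h,m})$. The weights in genus $0$ are unchanged.

A stable graph with leaves arises from a unique graph-type by subdividing edges with vertices
of genus $0$ and attaching rational trees. Summing over the subdivisions of an edge gives
$\kappa$. Summing over the trees attached to a vertex gives $V_{h,m}$, by \eqref{HZ}. The
same argument applied to \eqref{orbsum} itself proves the last statement.
\end{proof}

\section{Graph-types and their contributions}\label{contr}

The exponents of $u$ in $V_{h,m}$ lie between $2-2h-m$ and $2h+2-m$. Suppose that a
graph-type with first Betti number $\ell$ contributes the monomial $u^i\kappa^j$. Then
$2j=\sum n_v$, and summing over the vertices gives
\begin{equation}\label{range}
2-2g\le i\le2g+2-4\ell .
\end{equation}
Stability implies $2g_v+2+n_v\le5(2g_v-2+n_v)$, so we also have $i+4j\le10g-10$. Together
with $j\ge0$, these inequalities place $(i,j)$ in the trapezoid of Theorem~\ref{main}. We now
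examine its two vertical sides.

\subsection{Terms of lowest degree}

The exponent $2-2h-m$ is negative, so it does not occur in $Q_{h,m}$. Hence the terms with
$i=2-2g$ are those which involve no $Q_{h,m}$, and Proposition~\ref{types} gives
Theorem~\ref{main}~iii). In genus $2$, the seven graph-types yield
\begin{equation}\label{genus2}
\sum_n\co(\Mb_{2,n})\frac{t^n}{n!}=\frac{-6+65\kappa-240\kappa^2+300\kappa^3}{1440\,u^2}.
\end{equation}

In general, the coefficient of $u^{2-2g}$ in $K_g$ is $\co(\M_{g,0})\ne0$. The coefficient of
$u^{2-2g}\kappa^{3g-3}$ is the sum of $1/|\Aut\Gamma|$ over the trivalent graphs of genus
$g$, which is positive. This gives two vertices of the trapezoid.

By iii) and \eqref{basic}, $N_g\co(\Mb_{g,1})$ is an integer combination of the $a_{ij}$. By
Theorem~\ref{two} it is odd. So \emph{some $a_{ij}$ is odd}.

\subsection{Terms of highest degree}

Put
\[
w_h=\frac{\epsilon_h}{2\,(2h+1)!},\qquad
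c_k=\frac1{k!}\,[x^g]\Bigl(\sum_{h\ge1}w_hx^h\Bigr)^k .
\]
Since $\epsilon_1=2$, we have $w_1=1/6$.

\begin{proposition}\label{top}
The part of $K_g$ of degree $2g+2$ in $u$ is
\[
\frac{w_g}{2g+2}\,u^{2g+2}+\sum_{k=2}^gc_k\,X^{k-2}\bigl(u^{2g+2}\kappa\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{range} only trees contribute, and at each vertex we must take the term of degree
$2h+2-m$ of $V_{h,m}$. For $h=0$ this is all of $V_{0,m}$. For $h\ge1$ it is $W_h^{(m)}(u)$,
where $W_h(y)=w_hy^{2h+2}/(2h+2)$, by Lemma~\ref{pieces}.

Reversing the last step in the proof of Proposition~\ref{types}, we obtain the sum over all
stable trees of genus $g$ with leaves, in which a vertex of genus $h\ge1$ has weight
$W_h^{(m)}(1)$. This is $[x^g]\sum_kT_k/k!$ for the series $W=\sum_hx^hW_h$. We have
$[x^g]\,W'(u)^k/k!=c_ku^{2g+k}$, so the claim follows from Lemma~\ref{trees} and \eqref{XN}.
\end{proof}

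The terms with $k\ge2$ are divisible by $\kappa$ and have degree at most $2k-3$ in $\kappa$.
Hence the coefficients of $u^{2g+2}$ and of $u^{2g+2}\kappa^{2g-3}$ in $K_g$ are
\[
\frac{\epsilon_g}{2\,(2g+2)!}\qquad\text{and}\qquad\frac{(2g-5)!!}{6^g\,g!},
\]
where $(-1)!!=1$. The first is non-zero by Lemma~\ref{eps}. This completes the proof of
Theorem~\ref{main}~ii).

\begin{proposition}\label{odd}
For every odd prime $p$, some $a_{2g+2,\,j}$ is not divisible by $p$.
\end{proposition}

\begin{proof}
Put $d=(p-1)/2$ and write $g=md+r$ with $0\le r<d$, so that $\nu_p(N_g)=m+\nu_p(m!)$. Let
$k=m+r$. We claim that
\begin{equation}\label{ck}
\nu_p(c_k)=-m-\nu_p(m!).
\end{equation}

The number $c_k$ is the sum of the products $\prod_hw_h^{k_h}/k_h!$ with $\sum k_h=k$ and
$\sum hk_h=g$. Given such a product, put
\[
m'=\sum_hk_h\lfloor h/d\rfloor,\qquad k'=\sum_{h\ge d}k_h,\qquad k''=\sum_{h<d}k_h .
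\]
Then $k'\le m'\le m$ and $k''\le g-m'd$. Since
$\nu_p(w_h)\ge-\nu_p((2h+1)!)\ge-\lfloor h/d\rfloor$, the product has valuation at least
\[
-m'-\nu_p(m'!)-\nu_p(k''!).
\]
If $m'<m$, then
\[
\nu_p(k''!)\le\frac{k''}{2d}<\frac{m-m'+1}2\le m-m',
\]
so the valuation is larger than $-m-\nu_p(m!)$. If $m'=m$, then $k'\le m$ and $k''\le r$,
and both must be equalities. The product is then $w_d^m\,w_1^r/(m!\,r!)$. By
Lemma~\ref{eps}, $\nu_p(w_d)=-1$. Also $w_1^r/r!$ is a $p$-adic unit, because $r<p$, and
$r=0$ when $p=3$. This proves \eqref{ck}.

If $k=1$, then $p=2g+1$, and the first term in Proposition~\ref{top} has valuation
$-\nu_p(N_g)$. Let $k\ge2$. By Lemma~\ref{modp}~ii), the least valuation of a coefficient of
$\sum_{i\ge2}c_iX^{i-2}(u^{2g+2}\kappa)$ equals $\min_{i\ge2}\nu_p(c_i)$. By \eqref{ck} this
is at most $-\nu_p(N_g)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
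The $a_{ij}$ are integers by Proposition~\ref{inertia}. We have seen that one of them is odd,
and by Proposition~\ref{odd} no odd prime divides all of them. This proves i). Parts ii) and
iii) were proved above, and the last statement follows from i) and ii).
\end{proof}

The last proof follows the classical way of deriving Kummer congruences for Hurwitz series
from the $p$-th power of a derivation, as in the work of Carlitz.

\begin{proof}[Proof of Theorem~\ref{kummer}]
Let $J_i\subset R$ be the ideal generated by the products
\[
\mu=p^a(u^p-1)^b(\kappa^p-1)^c,\qquad2a+b+c\ge i .
\]
For such a product, $\partial\mu\in J_{i+1}$. So $\partial$ preserves each $J_i$, and
$\partial^N(\mu f)\equiv\mu\,\partial^Nf$ modulo $J_{i+1}$ for all $f\in R$. By
Lemma~\ref{modp}~i),
\[
\partial^{p^2}\equiv-\kappa^p(\kappa/u)^{p^2-p}\,\partial^p\pmod p .
\]
Hence $\partial^{p^2}+\partial^p$ maps $R$ into $J_1$, and therefore $J_i$ into $J_{i+1}$.

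Suppose that two commuting operators $A$, $B$ preserve the filtration, and that $A-B$ raises
it by $j\ge1$. By the binomial formula, $A^p-B^p$ raises it by $\min(pj,j+2)=j+2$. Starting
from $A=\partial^{p^2}$ and $B=-\partial^p$, we find that
$\partial^{p^{k+1}}+\partial^{p^k}$ maps $R$ into $J_{2k-1}$. At $t=0$ we have $u=\kappa=1$,
so the elements of $J_{2k-1}$ take values in $p^k\Z$. It remains to apply this to
$\partial^{\,n-p^k}(N_gK_g)\in R$.
\end{proof}

Lemma~\ref{eps} and Proposition~\ref{top} give the following values in low genus.
\[
\begin{array}{|c|r|r|l|}
\hline
g&N_g&\epsilon_g&a_{2g+2,\,j}\quad(j=0,\dots,2g-3)\\ \hline
2&1440&-6&-6,\ 20\\
3&362880&62&279,\ -1512,\ 2520,\ 280\\
4&87091200&-990&-11880,\ 116496,\ -332640,\ 339360,\ 98000,\ 8400\\ \hline
\end{array}
\]

\end{document}
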